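# Cosmological production of many charged black hole pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Einstein–Maxwell theory with a positive cosmological constant has regular instantons which create any number of charged black hole pairs at once. The charges are small, and each pair can be chosen independently to be lukewarm or cold. There are no struts or conical singularities. The black holes may lie on a line, with alternating charges in arbitrary ratios, or form centred polygons and polyhedra. We calculate the action through second order in the charges. The rate is suppressed relative to de Sitter space, but exceeds the product of the single-pair rates by a factor fixed by a Newtonian potential.

## 1. Introduction

A positive cosmological constant can create pairs of charged black holes. Mann and Ross [1] described this process using the lukewarm and cold Reissner–Nordström de Sitter solutions [2], and found that the rate is governed by the area of the horizons in the instanton. Later work added rotation [3], cosmic strings and extra dimensions [4], and constrained instantons of arbitrary mass and charge [5]. All of these geometries contain one pair.

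An instanton for $N$ pairs can be made from a static patch containing $N$ black holes. These must be in mechanical equilibrium, and each must either be extreme or have the temperature of the cosmological horizon. The charged solutions of Kastor and Traschen [6] are not static. Neutral static binaries were found numerically in [7]. LeFloch and Rozoy [8] and McCormick [9] have since proved the existence of equilibria of two, and of any number of, small neutral black holes. These holes are much hotter than the cosmological horizon, so the Euclidean sections are singular.

Regular vacuum instantons on the connected sums $\#_N(S^2\times S^2)$ were recently found in [10]. However, a closed four-manifold with $\mathrm{Ric}\ge3$ and volume close enough to that of the unit sphere is homeomorphic to $S^4$ [11]. The actions of the vacuum instantons therefore exceed that of de Sitter space by at least a fixed amount.

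We will construct regular charged instantons for every $N$, with actions arbitrarily close to that of de Sitter space. To our knowledge they are the first multi-pair versions of the small lukewarm and cold instantons.

Set Newton's constant to one and $\Lambda=3$. Choose non-zero numbers $q_1,\dots,q_N$ and labels $t_i$, with $t_i=1$ for a lukewarm hole and $t_i=0$ for a cold one. For distinct points $y_i\in\mathbb R^3$, let

$$U(y)=\frac12\sum_i|q_i||y_i|^2+\sum_{i<j}\frac{|q_iq_j|-q_iq_j}{|y_i-y_j|}.\tag{1}$$

Its gradient is the sum of the cosmological, gravitational and Coulomb forces on particles of mass $|q_i|$ and charge $q_i$. We call a configuration $y^*$ *admissible* if there is a closed subgroup $\mathcal G\subset O(3)$ such that:

1. $\mathcal G$ permutes the points, preserving $q_i$ and $t_i$.
2. Each point lies on at least two mirror planes of $\mathcal G$.
3. $y^*$ is a non-degenerate critical point of $U$ on the vector space $\mathcal Y$ of configurations which $\mathcal G$ permutes in the same way.

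The instanton is half of the Euclidean section $X$. The boundary terms will vanish, so its action $I$ is given by

$$2I=J\equiv-\frac1{16\pi}\int_X(R-6-F^2).\tag{2}$$

De Sitter space has $J=-\pi$, so the semiclassical rate relative to it is $\Gamma=e^{-(J+\pi)}$. Our result is the following.

*For every admissible configuration and all sufficiently small $\epsilon>0$, there is a smooth, complete, static Riemannian Einstein–Maxwell solution with a cosmological horizon and $N$ black holes of magnetic charges $Q_i=\epsilon^3q_i$, located at $\epsilon y_i^*+o(\epsilon)$. Hole $i$ has the cosmological temperature if $t_i=1$, and an infinite extreme throat if $t_i=0$. The action is $J=-\mathcal A/4$, where $\mathcal A$ is the total area of the cosmological and lukewarm horizons. With $M=\sum|Q_i|$ and $Q=\sum Q_i$,*

$$-\ln\Gamma=2\pi M-2\pi\epsilon^5U(y^*)+\pi\Big(2M^2-Q^2-\sum_it_iQ_i^2\Big)+o(\epsilon^6).\tag{3}$$

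The general scheme is the one used in vacuum in [9]. We correct an approximate solution up to translations of the holes, and then adjust their positions. The gravitational gauge condition and the use of reflections to remove rotations also appear there. The new difficulty is that the throats are infinite, or become so as $\epsilon\to0$, and that the metric and Maxwell perturbations are coupled along them.

Section 2 gives the approximate solution, and section 3 analyses its limiting geometries. The exact solution is obtained in section 4 and its action in section 5. Section 6 discusses what remains open.

## 2. Cosmological multi-centre metrics

Admissible configurations exist for every $N$. Let $\mathcal G=O(2)$ fix a line pointwise, so that $\mathcal Y$ consists of the configurations on that line. In the region $y_1<\dots<y_N$ the Hessian of $U$ is positive definite. If the signs of the $q_i$ alternate, $U$ diverges at the boundary of this region and at infinity. It then has exactly one critical point there, as in Moulton's collinear problem [12]. The $|q_i|$ and $t_i$ are arbitrary.

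For non-collinear examples, put a charge $q>0$ at the origin. Put identical negative charges at the vertices of a regular polygon or polyhedron of radius $R$, and let $\mathcal G$ be its full symmetry group in $O(3)$. Then $U\propto R^2/2+2q/R$, which has a non-degenerate minimum at $R^3=2q$.

The field equations for a closed two-form $F$ are

$$E_{\mu\nu}\equiv G_{\mu\nu}+3g_{\mu\nu}-2\big(F_{\mu\alpha}F_\nu{}^\alpha-\tfrac14g_{\mu\nu}F^2\big)=0,\qquad d^*F=0.\tag{4}$$

Imaginary time $\tau$ has period $2\pi$, and $V=|\partial_\tau|$. Suppose $g=e^{2\alpha}d\tau^2+e^{2\beta}dx^2$, and let $F$ be the flat dual of a divergence-free field $b$ on $\mathbb R^3$. Maxwell's equation is then $\mathrm{curl}(e^{\alpha-\beta}b)=0$. Writing $\alpha_k=\partial_k\alpha$, we also have

$$\begin{aligned}
e^{2\beta}E_{\hat\tau\hat\tau}&=2\Delta\beta+|\partial\beta|^2+3e^{2\beta}+e^{-2\beta}|b|^2,\\
E_{kl}&=(\delta_{kl}\Delta-\partial_k\partial_l)(\alpha+\beta)+\beta_k\beta_l-\alpha_k\alpha_l+2\alpha_{(k}\beta_{l)}\\
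&\quad+\delta_{kl}(|\partial\alpha|^2+3e^{2\beta})-e^{-2\beta}(|b|^2\delta_{kl}-2b_kb_l).
\end{aligned}\tag{5}$$

The round $S^4$ is the solution on $|x|\le2$ with $b=0$ and

$$e^\alpha=V_0=\frac{1-|x|^2/4}{1+|x|^2/4},\qquad e^\beta=\Omega_0=\frac1{1+|x|^2/4}.$$

Without the cosmological terms, the extreme Reissner–Nordström solution is $\beta=-\alpha=\ln(1+m/|x|)$, $b=\pm mx/|x|^3$. We will superpose these solutions.

Let $y$ range over a small closed ball about $y^*$ in $\mathcal Y$. All estimates will be uniform in $y$ and $\epsilon$. Put $x_i=\epsilon y_i$, $\rho_i=|x-x_i|$, and

$$\varphi_i=\sum_{j\ne i}\frac{|Q_j|}{|x_i-x_j|},\quad \lambda_i=\Omega_0(x_i)(1+\varphi_i),\quad v_i=V_0(x_i)(1-\varphi_i),\quad m_i=\frac{|Q_i|}{\lambda_i}.\tag{6}$$

In the *exterior*, where every $\rho_i\ge2m_i$, take

$$e^\alpha=V_0e^{-\Phi},\quad e^\beta=\Omega_0e^\Phi,\quad \Phi=\chi_0\sum_i\ln\Big(1+\frac{m_i}{\rho_i}\Big),\quad b=\sum_iQ_i\frac{x-x_i}{\rho_i^3}.\tag{7}$$

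Here $\chi_0(|x|)$ is a fixed cutoff, equal to one for $|x|\le1/2$ and zero for $|x|\ge1$. Between these radii, $F$ differs from a monopole of charge $Q$ at the origin by the derivative of an $O(\epsilon^4)$ potential. We multiply that potential by $\chi_0$ too. The fields are then smooth at the cosmological horizon.

In the *core* $\rho_i\le m_i$, take the exact solution with $F=Q_i\,\mathrm{vol}_{S^2}$ and

$$g=v_i^2f\,d\tau^2+\frac{dr^2}f+r^2d\Omega^2,\qquad f=1-\frac{2\mu_i}r+\frac{Q_i^2}{r^2}-r^2,\tag{8}$$

where $r=|Q_i|+\lambda_i\rho_i\ge r_+$. We fix $\mu_i$ and $r_+$ by $f(r_+)=0$ and $v_if'(r_+)=2t_i$. The core then closes smoothly if $t_i=1$, and has a complete end if $t_i=0$. These conditions give $Q_i^2=r_+^2(1-2t_ir_+/v_i-3r_+^2)$. For the root $r_+=|Q_i|+O(Q_i^2)$ we find

$$\mu_i=|Q_i|+O(|Q_i|^3),\qquad r^2f=(r-|Q_i|)^2+O(Q_i^4).$$

The local length scale is $\ell=\epsilon^3+\min_i\rho_i$. Unless Cartesian components are specified, tensors are measured in orthonormal frames. Estimates also apply to their derivatives by $\ell\nabla$.

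Let $(\hat g_i,\hat F_i)$ be the extreme solution obtained by replacing $f$ with $(1-|Q_i|/r)^2$. Fix a small $c_0>0$. Where $\rho_i\le c_0\epsilon$ and $V\gtrsim\epsilon^2$, both (7) and (8) obey

$$|g-\hat g_i|+\ell|F-\hat F_i|\lesssim\epsilon\ell+\epsilon^6V^{-2}.\tag{9}$$

For (7), this holds because the other constituents have gradients $O(\epsilon)$, and (6) accounts for their values at $x_i$ up to $O(\epsilon^4)$.

The two forms thus agree to $O(\epsilon^4)$ on $m_i\le\rho_i\le2m_i$. We join them there with a radial cutoff, applied to the metric and to a potential for the difference of the Maxwell fields. All choices can be made to respect $\mathcal G$. This defines $X$ and an approximate solution $(\tilde g,\tilde F)$.

The error vanishes in the cores, and elsewhere

$$\ell^2\big(|\tilde E|+|d^*\tilde F|\big)\lesssim\epsilon^4+\epsilon^3\ell.\tag{10}$$

This is immediate in the joining shells and for $|x|\ge1/2$. In the remaining region, insert (7) into the field equations and subtract the equations obeyed by each constituent. Four kinds of term remain:

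- Products between different holes are $O(\epsilon^6/\rho_i^2\rho_j^2)$.
- Products between a hole and de Sitter space are $O(|x|\epsilon^3/\rho_i^2)$.
- The cosmological term leaves $3\Omega_0^2(e^{2\Phi}-1)=O(\epsilon^3/\ell)$.
- The Maxwell stress of hole $i$, of size $\epsilon^6/\rho_i^4$, is mismatched by a relative amount $O(\epsilon\rho_i)$ for $\rho_i\le c_0\epsilon$, and $O(1)$ otherwise.

Each satisfies (10).

We need the error more precisely for $c_0\epsilon/2\le\rho_i\le c_0\epsilon$. Put $\varphi=\sum|Q_j|/\rho_j$ and $T(A,B)_{kl}=\delta_{kl}A\cdot B-2A_{(k}B_{l)}$. Then (5) gives $\tilde E_{kl}=S_{kl}+O(\epsilon^4)$, where

$$S=T(\partial\varphi,\partial\varphi)-T(b,b)+2T(x,\partial\varphi)+6\varphi\,\mathbb 1.\tag{11}$$

This tensor is divergence-free away from the $x_j$, so its flux around $x_i$ can be found on a shrinking sphere. The self-terms vanish by parity. For radial $A$ and constant $B$ we have $\oint T(A,B)n=-B\oint A\cdot n$. With primes denoting the fields of the other holes at $x_i$,

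$$\oint S\,n=8\pi\big[|Q_i|(x_i+\partial\varphi')+Q_ib'\big]=8\pi\epsilon^4\frac{\partial U}{\partial y_i}.\tag{12}$$

## 3. Static perturbations of the throats

We seek an exact solution $g=\tilde g+h$, $F=\tilde F+da$, and write $u=(h,a)$. All fields are invariant under translation and reflection of $\tau$. Under $\mathcal G$, the tensor $h$ and vector gauge parameters are invariant, while $a$ and scalar gauge parameters are multiplied by the determinant.

The mirror condition has two consequences on the spheres about a hole. Scalar gauge parameters have zero mean. Vector fields are orthogonal to the rotations, since a rotation is invariant under a reflection only if its axis is normal to the mirror.

Let $(D\xi)_{\mu\nu}=\nabla_{(\mu}\xi_{\nu)}$ and $D^*=-\mathrm{div}$. We fix the gauge by considering

$$\mathcal F(u)=\big(E(g,F)+D_g\theta,\ 4d_g^*F+d\phi\big),\qquad \theta=D^*_{\tilde g}h,\quad\phi=d^*_{\tilde g}a.\tag{13}$$

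Its linearisation $L$ at $u=0$ is elliptic. For the Maxwell block this is clear. For the metric block, contracting a symbol equation with the covector gives $\theta=0$. The remaining equation makes $h$ pure gauge, and then $\theta=0$ gives $h=0$.

Since $(E,4d^*F)$ is the gradient of $16\pi J$, the operator $L$ is formally self-adjoint wherever the background is a solution. Elsewhere it is so up to lower-order terms.

Rescale by $\ell$ about a sequence of points as $\epsilon\to0$, unwrapping and rescaling $\tau$ where necessary. By (7) and (8), a subsequence converges to one of five geometries. Two are $S^4$ minus a circle and flat space minus finitely many parallel lines. Two more are

$$g=H^{-2}d\tau^2+H^2dx^2,\qquad H=1+\frac1\rho\ \ (\text{the mouth}),\qquad H=\frac1\rho\ \ (\text{the cusp}),\tag{14}$$

where $\rho=|x|=e^s$. The last occurs at the bottom of a lukewarm throat:

$$g=\sinh^2\!s\,d\tau^2+ds^2+d\Omega^2\qquad(\text{the cap}).\tag{15}$$

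These three have $\Lambda=0$ and, up to an irrelevant sign, $F=\mathrm{vol}_{S^2}$. We take $\ell=1+\rho$ on the mouth and $\ell=1$ on the cusp and cap. In this section $L$ denotes the operator on a limiting geometry, acting on fields with the symmetry of that limit. We fix $\delta=1/12$.

We use the following standard theory [13]. Consider an elliptic operator on a manifold with cylindrical ends, whose coefficients approach translation-invariant ones exponentially in $s$. Call $\nu$ *critical* if the limiting operator annihilates a non-zero $e^{(\nu+i\kappa)s}v$, with $\kappa$ real and $v$ independent of $s$. Then:

- For non-critical weights $e^{\nu s}$, the operator is Fredholm on weighted Hölder spaces.
- Its kernel and index are unchanged as the weights move through non-critical values.
- The index is zero if the operator is formally self-adjoint up to a compact term and the weights can be moved in this way to their self-dual values.
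- A compact non-critical interval remains non-critical under small changes of the coefficients.

The self-dual value is $\nu=-1/2$, both for a throat and for a flat end with $s=\ln\rho$.

**Flat space and the sphere.** *A solution of $Lu=0$ bounded by the distance from the removed curves to the power $-\delta$ vanishes.*

A cutoff at distance $\varrho$ from a curve changes the weak equation by $O(\varrho^{1-\delta})$, so the singularities are removable. In flat space the Fourier transform of $u$ is then supported at the origin, and decay gives $u=0$. This argument also shows that a flat end has no critical weights in $(-1,0)$, for $L$ or for $D^*D$.

On $S^4$ the equations decouple, and $a=0$ because there are no harmonic one-forms. The Bianchi identity gives $D^*D\theta=0$. Hence $D\theta=0$ and $\int|\theta|^2=\int\langle h,D\theta\rangle=0$. The trace equation is now $(\Delta+3)\,\mathrm{tr}\,h=0$. The spectrum of $-\Delta$ is $0,4,10,\dots$, so the trace vanishes. What remains is $(\nabla^*\nabla+2)h=0$, and so $h=0$.

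**Gauge modes.** On the other three geometries suppose $Lu=0$ and $|u|\lesssim e^{\nu s}$. We take $\nu=-\delta$ on the mouth, and $-1/2\le\nu\le\delta$ on the cusp and cap.

A harmonic scalar gauge parameter bounded by $\ell e^{\nu s}$ vanishes. It contains only harmonics $l\ge1$, whose radial parts are $\rho^l$ and $\rho^{-l-1}$ on (14), and $P_l(\cosh s)$ on (15). All violate the bound.

On the cusp and cap, a solution of $D^*D\xi=0$ with $|\xi|\lesssim e^{\nu s}$ also vanishes. To see this, note that $(D\xi)_{\hat\tau\hat\tau}=(V'/V)\xi_s$, with $V'/V\ge1$. On the unit sphere, $D^*D$ has eigenvalue $l(l+1)-1$ on gradient modes and $l(l+1)/2-1$ on curl modes. The $l=1$ curl modes are absent. Thus, on each sphere,

$$\oint|D\xi|^2\ge\oint|\xi|^2.\tag{16}$$

Let $\chi=e^{-3|s|/4}$ and test the equation against $\chi^2\xi$. The integrals converge, and

$$\int\chi^2|\xi|^2\le\int|D(\chi\xi)|^2=\int|\nabla_{(\mu}\chi\,\xi_{\nu)}|^2\le\frac9{16}\int\chi^2|\xi|^2 .$$

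So $\xi=0$.

Now apply $d^*$ to the second component of $Lu=0$. This shows that $\phi$ is harmonic, hence zero. The Bianchi identity then gives $D^*D\theta=0$, so $\theta=0$ on the cusp and cap. On the mouth, the bound $|\theta|\lesssim\rho^{-\delta}/\ell$ permits integration by parts. There $\theta$ is a decaying Killing field, and again vanishes. Therefore $u$ solves the linearised Einstein–Maxwell equations.

Write $g=V^2d\tau^2+V^{-2}\gamma$ and $F=V^{-2}*_\gamma d\psi$. The static equations with $\Lambda=0$ take the familiar form

$$\mathrm{Ric}_\gamma=2V^{-2}(dV^2-d\psi^2),\quad\Delta_\gamma\ln V=V^{-2}|d\psi|^2,\quad\mathrm{div}_\gamma(V^{-2}d\psi)=0.\tag{17}$$

They imply that $\Delta_\gamma-R_\gamma/2$ annihilates both $1/V$ and $(\psi^2-V^2)/V$. On (14) we have $\psi=V$, and on (15) we have $\psi=\cosh s$. In each case $\psi^2-V^2$ is constant. With a dot denoting the perturbation, it follows that

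$$\big(\Delta_\gamma-\tfrac12R_\gamma\big)Y=0,\qquad Y=\frac2V(\psi\dot\psi-V\dot V).\tag{18}$$

**The cusp.** *Here $u=0$.* We carry the mouth along in the argument, since $\gamma$ is flat in both cases.

We have $Y=2(\dot\psi-\dot V)$ and $\partial\dot\psi=O(V\rho^{\nu-1})$. Choose the constant in $\dot\psi$ so that $Y=O(\rho^{1+\nu})$. Since $Y$ is harmonic, it vanishes unless $\nu=0$, when it could be linear.

To exclude this we use $\dot{\mathrm{Ric}}_\gamma=2\,dH\,dY$. The linearised Einstein tensor is then $-T(\partial H,\partial Y)$, whose flux around the origin is $-4\pi\partial Y$. But a static linearised Einstein tensor about flat space is the divergence of an antisymmetric superpotential, so it has no flux through any closed surface. Hence $Y=0$ in all cases.

It follows that $\dot{\mathrm{Ric}}_\gamma=0$. In three dimensions this gives $\dot\gamma=\mathcal L_\xi\gamma$ on the simply connected region $\rho>0$. We average $\xi$ over the symmetry group. The only invariant Euclidean Killing fields are translations, so Korn's inequality makes $\xi$ a constant plus $O(\rho^{1+\nu})$ on each dyadic annulus, in Cartesian components. The constants converge as $\rho\to0$. Subtracting their limit gives $|\xi|_g\lesssim\ell\rho^\nu$ everywhere.

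After removing this gauge transformation we have $\dot\gamma=0$ and $\dot\psi=\dot V$. The function $\dot H$ is harmonic and $O(H\rho^\nu)$, so it is a multiple of $1/\rho$. Such a term changes the charge, whereas $\dot F$ is exact. Thus $\dot H=0$, and the original perturbation is

$$h=2D\xi,\qquad da=\mathcal L_\xi F,\qquad D^*D\xi=0.\tag{19}$$

On the cusp this forces $\xi=0$. Then $a$ is the gradient of a harmonic gauge parameter, which also vanishes. In particular, the cusp has no critical weights in $[-1/2,\delta]$.

**The cap.** *Here too $u=0$.* By the last result we may assume $\nu=-1/2$.

Choose $\dot\psi=0$ at the horizon. Then $Y=O(s)$ there, and $Y=O(e^{s/2})$ at infinity. Equation (18) reads

$$Y''+\coth s\,Y'-\frac Y{\sinh^2s}+\Delta_{S^2}Y=0.$$

For $l\ge1$ the regular solutions $\sinh s\,P_l'(\cosh s)$ grow too quickly. So $Y=-2z\tanh(s/2)$ for some constant $z$. The rescaling of time $(\dot V,\dot\psi,\dot\gamma)=z(V,\psi-1,2\gamma)$ has the same $Y$. We subtract it, which changes the surface gravity by $-z$.

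To first order we can now write $V=1/\sinh\sigma$ and $\psi=\coth\sigma$. Equations (17) become $\mathrm{Ric}_\gamma=2d\sigma^2$ and $\Delta_\gamma\sigma=0$. Following Israel [14], we use $\sigma$ as a coordinate, with $\gamma=P^2d\sigma^2+k$. The level surfaces have mean curvature $K=P^{-1}\partial_\sigma\ln P$ and trace-free extrinsic curvature $K^\circ$. The normal Ricci equation is

$$\partial_\sigma^2\ln P-\tfrac12(\partial_\sigma\ln P)^2+P\Delta_kP+P^2|K^\circ|^2+2=0.$$

The background has $P=V^2$ and $k=P\,d\Omega^2$. Hence $n=\dot P/P$ obeys

$$\partial_\sigma^2n+2\coth\sigma\,\partial_\sigma n+\frac{\Delta_{S^2}n}{\sinh^2\sigma}=0.\tag{20}$$

The magnetic field strength is $B=V^2/P$, so $n=-\dot B$. Since $B=1$ in the background, $\dot B$ is gauge invariant. It is also unaffected by rescaling time. Therefore $n\to0$ as $s\to\infty$.

We also have $B=|dV|_g/\psi$, which equals the surface gravity at the horizon. Thus $n\to z$ there. By (20), the spherical mean of $n$ is a combination of $1$ and $\coth\sigma=\cosh s$. It must vanish, so $z=0$. The maximum principle now gives $n=0$.

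Thus $\dot K=0$, and the Codazzi equation makes $\dot K^\circ$ divergence-free. A trace-free, divergence-free symmetric tensor on $S^2$ vanishes, so $\dot k/P$ is independent of $\sigma$. By the Gauss equation it preserves the curvature of the sphere, and is therefore a Lie derivative.

We have again reached (19), with an invariant $\xi$ defined for $s>0$. The equation $2D\xi=h$ expresses $\nabla\nabla\xi$ linearly in $\xi$ and $\nabla h$, so $\xi$ and $\nabla\xi$ stay bounded at the horizon. At infinity, (16) supplies the integral bound used for the gauge modes. As before, $\xi=0$ and $u=0$.

**The mouth.** Here translations survive. Consider $D^*D$ with weight $\rho^\delta$ in the throat and $\rho^{-1+\delta}$ at infinity. It has index zero by the results above, and is injective by integration by parts. We can therefore correct a cut-off translation by any invariant vector $e$ to a unique field $\xi_e$ with

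$$D^*D\xi_e=0,\qquad \xi_e=e+O(\rho^{-1+\delta})\ \ (\rho\to\infty),\qquad|\xi_e|\lesssim\rho^\delta\ \ (\rho\to0).\tag{21}$$

No Killing field approaches a non-zero spatial translation. We may thus fix a compactly supported radial function $\zeta\ge0$ with $\int\zeta|D\xi_e|^2=K_0|e|^2$ and $K_0>0$. Here and in section 4, integrals are per unit $\tau$.

*If $Lu=(\zeta D\xi_c,0)$, $|u|\lesssim\rho^{-\delta}$, and $\int\zeta\langle h,D\xi_e\rangle=0$ for all invariant $e$, then $c=0$ and $u=0$.*

The second component gives $\phi=0$ as before, so $\dot E$ is divergence-free. Pair the equation $\dot E+D\theta=\zeta D\xi_c$ with $D\xi_c$. Both terms on the left vanish on integration by parts. Thus $c=0$, and (19) holds with $|\xi|\lesssim\ell\rho^{-\delta}$.

At infinity $D^*D$ is flat up to relative order $1/\rho$. The only flat solutions with exponents in $(-1,1)$ are constants, so $\xi=e+O(\rho^{-1+\delta})$ for some $e$. Integration by parts shows that $\xi-\xi_e$ is a decaying Killing field, hence zero. The orthogonality condition gives $e=0$, and then $u=0$.

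## 4. Multi-black hole instantons

We now return to $X$. Define the weight

$$w=(\epsilon^3/\ell)^\delta\ \text{ outside the cores},\qquad w=(V^2+t_iQ_i^2)^{\delta/2}\ \text{ in core }i.$$

It is bounded above. Up to normalisation, it is comparable to $e^{\delta s}$ on the cusp and cap, and to $\min(\rho^\delta,\rho^{-\delta})$ on the mouth.

Let $\|u\|$ be the supremum of $w^{-1}$ times the scale-invariant $C^{2,1/2}$ norm on balls of radius comparable to $\ell$. We use local covers where the $\tau$ circle is short. A source is multiplied by $\ell^2$ and measured in the same way in $C^{0,1/2}$.

Transfer $\zeta$ and $\xi_e$ to hole $i$ using $\hat g_i$, keeping the asymptotic length of $\xi_e$ equal to $|e|$. For $c\in\mathcal Y$, define a source $Z(c)$ with no Maxwell component, and define $\Pi u\in\mathcal Y$, by

$$Z(c)=\sum_i\frac{\zeta D\xi_{c_i}}{|Q_i|},\qquad e\cdot(\Pi u)_i=\frac1{Q_i^2}\int\zeta\langle h,D\xi_e\rangle.$$

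*For small $\epsilon$, the map $(u,c)\mapsto(Lu-Z(c),\Pi u)$ has a uniformly bounded inverse.*

Its index is zero. Indeed, $L$ is self-adjoint up to compactly supported lower-order terms. On each cold end its rescaled limit differs from the cusp operator by $O(\epsilon^6)$, so $[-1/2,\delta]$ is non-critical.

It remains to prove a uniform lower bound. If there were none, we could find a sequence with $\epsilon\to0$ and $\|u\|+|c|=1$ whose images tend to zero. Passing to the mouth of each hole shows that $c\to0$. Schauder estimates then give points at which $|u|/w$ is bounded away from zero.

Rescale about these points, and divide $u$ by the value of $w$ there. A subsequence converges to a non-zero solution of $Lu=0$ on one of the five geometries. It obeys the bound assumed in section 3, and on a mouth it also obeys the orthogonality condition. Every case has been excluded, which proves the claim.

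By (10), $\mathcal F(0)$ has norm $O(\eta)$, where $\eta=\epsilon^{3-3\delta}$. Since $w$ is bounded, the nonlinear part of $\mathcal F$ has Lipschitz constant $O(\eta)$ on a ball of radius $O(\eta)$. The contraction mapping theorem gives a unique small solution of

$$\mathcal F(u)=Z(c),\qquad\Pi u=0,\qquad\|u\|+|c|\lesssim\eta.\tag{22}$$

It is smooth by elliptic regularity. Uniqueness and local compactness make $c$ continuous in $y$.

The second component of (22) gives $\Delta_g\phi=0$. The metric is complete with finite volume, and $\phi$ and $d\phi$ are bounded. Hence $d\phi=0$, and Maxwell's equation holds exactly. The tensor $E=Z-D_g\theta$ is therefore divergence-free.

We determine $c$ by a surface integral of the kind introduced by Einstein, Infeld and Hoffmann [15]. Near hole $i$, let $\chi$ be a radial cutoff which rises from zero to one at $V\sim\epsilon^2$, and returns to zero on $c_0\epsilon/2\le\rho_i\le c_0\epsilon$. For a unit vector $e$ fixed by the stabiliser of the hole,

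$$0=\int\chi\langle Z-D\theta,D\xi_e\rangle+\int E(\nabla\chi,\xi_e).\tag{23}$$

By (22), $\ell^2|E|+\ell|\theta|\lesssim\eta$. The inner cutoff region has volume $O(\epsilon^2\ell^3)$, so terms supported there are $O(\eta\epsilon^2)$.

In the first integral we replace $g$ by $\hat g_i$. By (9), the cost is bounded by

$$\int_{\mathrm{supp}\,\chi}\eta\,\ell^{-3}\big(\eta+\epsilon\ell+\epsilon^6V^{-2}\big)\lesssim\eta\big(\eta|\ln\epsilon|+\epsilon^2+\epsilon^4\big)\lesssim\eta\epsilon^2.$$

The $Z$ term gives $v_iK_0\,c_i\cdot e$, where $v_i=1+O(\epsilon^2)$. Integrating the $D\theta$ term by parts leaves $\int D\xi_e(\nabla\chi,\theta)$, which is $O(\eta\epsilon^{2-2\delta})$ by (21).

In the outer part of the second integral, we may replace $\xi_e$ by $e$ and the metric by the flat one, at the same cost. In this region

$$E_{kl}=S_{kl}+G^{(1)}_{kl}(h)+O(\eta),$$

where $G^{(1)}$ is the linearised Einstein tensor about flat space. It has no flux, and the last term contributes $O(\eta\epsilon^2)$. The integral is therefore minus the $e$ component of the flux (12), up to these errors. Since $\eta\epsilon^{2-2\delta}=\epsilon^{55/12}$, we obtain

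$$K_0c_i=8\pi\epsilon^4\Big(\frac{\partial U}{\partial y_i}+O(\epsilon^{7/12})\Big).\tag{24}$$

The Hessian $U''$ at $y^*$ is invertible on $\mathcal Y$. By (24), the continuous map $y\mapsto y-(U'')^{-1}K_0c/(8\pi\epsilon^4)$ preserves a ball of radius $O(\epsilon^{7/12})$ about $y^*$. Brouwer's theorem gives a configuration with $c=0$. For it,

$$U(y)=U(y^*)+O(\epsilon^{7/6}).\tag{25}$$

Now $D_g^*D_g\theta=0$. Integration by parts gives $D_g\theta=0$, and hence $E=0$. This is the required solution.

It is smooth on $X$ with $\tau$ of period $2\pi$, so the cosmological and lukewarm horizons all have surface gravity one. Down a cold throat, $u$ decays as $V^\delta$. The solution thus approaches the cold throat of the same charge.

If all the holes are lukewarm, $X$ is obtained from $S^4$ by surgery on $N$ parallel circles, and is $\#_N(S^2\times S^2)$. The surface $\tau=0,\pi$ is fixed by a reflection and has zero extrinsic curvature, so it provides initial data for the Lorentzian solution. It is a three-sphere with one handle for each lukewarm pair and two cylindrical ends for each cold pair.

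## 5. Creation rate and entropy

Write $g=V^2d\tau^2+\bar g$. Then $R=\bar R-2\bar\Delta V/V$, $F^2=2B^2$ and $E_{\hat\tau\hat\tau}=-\bar R/2+3+B^2$. Integrating $\bar\Delta V$ in (2) gives, on or off shell,

$$J=-\frac{\mathcal A}4+\frac14\int VE_{\hat\tau\hat\tau}\,d\bar v.\tag{26}$$

Both $V$ and $dV$ tend to zero along a cold end. Such an end therefore contributes neither to (26) nor to the extrinsic curvature boundary term. For the exact solution, $J=-\mathcal A/4$.

The bound (22) does not determine $\mathcal A$ accurately enough to give (3). We will instead evaluate (26) on the approximate solution, and then use the stationarity of the action.

For $\tilde g$ we have $\mathcal A/4=\pi+\pi\sum t_iQ_i^2+O(\epsilon^9)$. The cores contribute nothing to the integral in (26), and the joining shells contribute $O(\epsilon^7)$. Let a subscript $0$ refer to the round metric $\Omega_0^2dx^2$. The exterior contributes

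$$\frac12\int V_0(\Delta_0+3)\Phi\,dv_0+\frac14\int V_0\Big[|d\Phi|_0^2+e^{-2\Phi}B_0^2+3(e^{2\Phi}-1-2\Phi)\Big]dv_0.\tag{27}$$

Since $(\Delta_0+3)V_0=0$, the first integral reduces to the spheres $\rho_i=2m_i$. With $W_i=V_0(x_i)\Omega_0(x_i)$, it equals $\frac{4\pi}3\sum m_iW_i+O(\epsilon^7)$.

We split the second integral at a fixed small radius $|x|=R_0$. The inner part is

$$\frac14\int V_0\Omega_0\big(|\partial\Phi|^2+e^{-2\beta}|b|^2\big)d^3x+O(\epsilon^6R_0).$$

To the accuracy needed, the self-term of hole $i$ is

$$2\pi W_i\int_{2m_i}^{R_0}\frac{m_i^2\,d\rho}{(\rho+m_i)^2}=\frac{2\pi}3m_iW_i-\frac{2\pi Q_i^2}{R_0}+o(\epsilon^6),$$

and each pair $i<j$ gives

$$2\pi\big(|Q_iQ_j|+Q_iQ_j\big)\Big(\frac1{|x_i-x_j|}-\frac1{R_0}\Big).$$

The relative corrections omitted from the integrands are $O(\epsilon\rho_i+\rho_i^2)$ for a self-term near its own hole, and $O(\epsilon^2+|x|^2+\epsilon^3/\ell)$ otherwise. They integrate to $O(\epsilon^7|\ln\epsilon|+\epsilon^6R_0)$.

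For $|x|>R_0$, we have $\Phi=M\chi_0/|x|+O(\epsilon^4)$, and the field is a monopole of charge $Q$ to the same accuracy. The outer part is therefore

$$\pi Q^2\Big(\frac1{R_0}-1\Big)+M^2\Big(\frac\pi{R_0}+C_1\Big)+O(\epsilon^6R_0)+o(\epsilon^6),$$

where $C_1$ depends only on $\chi_0$.

The terms in $1/R_0$ cancel. By (6), $m_iW_i=|Q_i|(1-|x_i|^2/2-\varphi_i)+O(\epsilon^7)$. Letting $\epsilon\to0$ and then $R_0\to0$, we find

$$\tilde J+\pi=2\pi M-2\pi\epsilon^5U(y)+C_1M^2-\pi Q^2-\pi\sum_it_iQ_i^2+o(\epsilon^6).\tag{28}$$

Next let $j(z)$ be the action of $(\tilde g+zh,\tilde F+z\,da)$. By (22), $|u|\lesssim\epsilon^3\ell^{-\delta}$. Thus $|j'''|\lesssim\int\epsilon^9\ell^{-2-3\delta}=O(\epsilon^9)$. Since $j'(1)=0$, the trapezium rule gives

$$J-\tilde J=\frac12j'(0)+O(\epsilon^9)=\frac1{32\pi}\int_X\langle\mathcal F(0),u\rangle+O(\epsilon^9).\tag{29}$$

Away from the circle $x=0$, the source $\mathcal F(0)/M$ converges to a limit determined by $\chi_0$ alone. The charge $Q$ does not enter, because a central monopole solves Maxwell's equation on the sphere.

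Every subsequential limit of $u/M$ solves the corresponding linear equation on $S^4$ and is $O(|x|^{-\delta})$. By section 3 there is only one such solution. The bound (10) permits dominated convergence in (29). Hence $J-\tilde J=C_2M^2+o(\epsilon^6)$, where $C_2$ also depends only on $\chi_0$.

We can thus find $C_1+C_2$ from a single example. Take $N=1$, $t_1=1$ and $\mathcal G=O(3)$. By Birkhoff's theorem our solution is then the lukewarm instanton, which has $J+\pi=2\pi|Q_1|$ exactly [1, 2]. Comparison with (28) gives $C_1+C_2=2\pi$. Together with (25), this proves (3).

Electric instantons follow by replacing $F$ with $i*F$. When the action includes the boundary term that fixes the electric charge, the rate is unchanged [1, 16].

Three consequences can be read off from (3). First, $\Gamma<1$, so all these processes are suppressed. Second, let $\Gamma_i$ be the rate for creating pair $i$ alone. Then, for $N\ge2$,

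$$\ln\frac\Gamma{\Gamma_1\cdots\Gamma_N}=2\pi\epsilon^5U(y^*)+O(\epsilon^6)>0.$$

Third, changing one pair from lukewarm to cold at fixed charges multiplies $\Gamma$ by $\exp[-\pi Q_i^2+o(\epsilon^6)]$. The factor of $e^{-S_{bh}}$ found for one pair in [1] therefore applies, at this order, to each member of a cluster separately.

The simplest new case has two holes with charges $\pm Q_1$, where $Q_1>0$. Restoring the de Sitter radius $l=\sqrt{3/\Lambda}$, their separation is $(4Q_1l^2)^{1/3}$ at leading order, and

$$-\ln\Gamma=4\pi lQ_1-3\cdot2^{1/3}\pi\,l^{1/3}Q_1^{5/3}+(8-t_1-t_2)\pi Q_1^2+o(Q_1^2).$$

## 6. Conclusions

The small lukewarm and cold instantons are the $N=1$ members of an infinite collection of regular instantons. There are examples with any number of pairs and any mixture of lukewarm and cold holes. In particular, every $\#_N(S^2\times S^2)$ carries Einstein–Maxwell instantons whose action approaches that of $S^4$, which is impossible in vacuum.

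The construction is limited to small charges, with a threshold that depends on the configuration. The mirror condition was used to remove gauge modes in the throats, and we have not determined whether it can be dropped. We have also not studied the extension of the Lorentzian solutions through the cold horizons. Finally, (3) is the classical exponent only. The negative modes and the one-loop prefactor remain to be calculated.
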